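# Stability of the source-type solution of the thin-film equation for all mobility exponents 0 < n < 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the source-type self-similar solution of $h_t+(h^nh_{yyy})_y=0$ with zero contact angle is nonlinearly asymptotically stable for every $n\in(0,3)$, the whole range in which it exists. The rates are sharp: $t^{-1/(n+4)}$, and $t^{-1}$ after a translation. Stability was previously known only for $n=1$. The proof rests on an identity for the Hessian of the surface energy in mass-Lagrangian coordinates and needs no formula for the profile.

## 1. Introduction

A droplet spreading with zero contact angle is described by

$$
\begin{aligned}
&h_t+(h^nh_{yyy})_y=0 &&\text{in }\{h>0\}=(y_-(t),y_+(t)),\\
&h=h_y=0,\qquad \dot y_\pm=\lim h^{n-1}h_{yyy} &&\text{at }y=y_\pm(t).
\end{aligned}\tag{1.1}
$$

The exponent $n=1$ models Hele-Shaw flow, and $n=2$ models Navier slip. Throughout, $0<n<3$, $I=(-1,1)$ and $d=1-|x|$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$.

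Bernis, Peletier and Williams [3, Theorems 1.2 and 1.3] proved that there is an even function $U\in C^1[-1,1]$, positive and smooth in $I$, with

$$U^{n-1}U'''=x\ \text{ in } I,\qquad U(\pm1)=U'(\pm1)=0,\tag{1.2}$$

$$U\asymp d^2\ \ (n<\tfrac32),\qquad U\asymp d^2\log(e/d)^{2/3}\ \ (n=\tfrac32),\qquad U\asymp d^{3/n}\ \ (n>\tfrac32).\tag{1.3}$$

Extend $U$ by zero. The source-type solution is

$$h_*(t,y)=R(t)^{-1}U\big(y/R(t)\big),\qquad R(t)=(1+(n+4)t)^{1/(n+4)}.$$

### Previous results

For $n=1$ the profile is a polynomial. Carrillo and Toscani [6] proved convergence to it for general data; see also [5, 14]. Bernoff and Witelski [4] found the spectrum of the linearization. Gnann [10], Seis [16] and Seis–Winkler [17] obtained classical solutions near $h_*$ and their finer asymptotics. Gnann and Ibrahim [11] treated a non-explicit profile, for $n=1$ with gravity.

For $n\ne1$, convergence to $h_*$ has long been expected, but the evidence has been numerical; see [4] and the introduction of [1]. Bounds on the spreading rate of weak solutions are known [2, 8], but they do not identify a limiting profile.

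Classical solutions with zero contact angle have been constructed on a half-line, near a travelling wave or a parabola. Giacomelli, Gnann, Knüpfer and Otto [9] did this for $n$ near 2, and Gnann and Wisse [12] for $n\in(1,3)\setminus\{3/2\}$. The latter point out that non-explicit profiles would greatly complicate the coercivity analysis for compactly supported droplets. Taranets and Chugunova [20] recently proved uniqueness in a class of weak solutions that contains $h_*$.

To my knowledge, neither linear nor nonlinear stability of $h_*$ had been proved for any $n\neq1$.

### Results

We describe a droplet of mass $\int U$ by its mass-Lagrangian map $Y$:

$$\int_{-\infty}^{Y(t,x)}h(t,y)\,dy=\int_{-1}^xU,\qquad\text{so that}\qquad h(t,Y)=U/Y_x .\tag{1.4}$$

Let $X$ be the space of bounded continuous functions on $I$, with the supremum norm. Define

$$\Lambda V=|V'|+\sum_{k=2}^4U^nd^{k-4}|V^{(k)}|,\qquad D=\{V\in C^4(I):\ \|V\|_D:=\|V\|_\infty+\|\Lambda V\|_\infty<\infty\}.$$

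A *regular solution* is a real function $Y$ that is continuous in $t$ with values in $D$, is $C^1$ in $t$ with values in $X$, and satisfies $\inf_xY_x>0$ and

$$Y_t=(h^{n-1}h_{yyy})(t,Y).\tag{1.5}$$

We check in §6.5 that $h$ then solves (1.1) classically.

Call $h_0\ge0$ *admissible* if:

- $h_0$ is continuous and has mass $\int U$;
- $\{h_0>0\}$ is a bounded interval on which $h_0$ is $C^3$;
- the velocity $v_0=h_0^{n-1}h_0'''$ extends continuously to the closure of that interval.

With $Y_0$ given by (1.4), put

$$\varepsilon=\|Y_0-x\|_{W^{1,\infty}(I)}+\sup_{\{h_0>0\}}|v_0(y)-y|.$$

This quantity vanishes for $h_0=U$.

**Theorem 1 (nonlinear stability).** *For each $n\in(0,3)$ there is $\varepsilon_0>0$ such that every admissible $h_0$ with $\varepsilon\le\varepsilon_0$ has a unique regular solution, and it exists for all $t\ge0$. There are numbers $y_\infty,t_\infty=O(\varepsilon)$ such that*

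$$\|Y(t)-y_\infty-R(t+t_\infty)x\|_D\lesssim\varepsilon R(t)^{-n-3-1/10}.\tag{1.6}$$

*In particular, the contact points are $y_\infty\pm R(t+t_\infty)$ up to this error. Moreover,*

$$
\begin{aligned}
R(t)\,\|h(t)-h_*(t)\|_\infty&\lesssim\varepsilon(1+t)^{-1/(n+4)},\\
R(t)\,\|h(t)-h_*(t,\cdot-y_\infty)\|_\infty&\lesssim\varepsilon(1+t)^{-1},\\
R(t)\,\|h(t)-h_*(t+t_\infty,\cdot-y_\infty)\|_\infty&\lesssim\varepsilon(1+t)^{-1-\frac1{10(n+4)}}.
\end{aligned}\tag{1.7}
$$

The same bounds follow for the $L^1$ norms, without the factor $R(t)$. Space and time translates of $h_*$ show that the first two rates are optimal. Other masses and widths are covered by the scaling $h\mapsto\alpha h(\alpha^n\beta^4t,\beta y)$.

To linearize, set $s=\log R(t)$, $Y=R(t)(x+V(s,x))$ and $r=1/(1+V')$. Since $\dot R=R^{-n-3}$, equation (1.5) becomes

$$V_s=F(V):=(Ur)^{n-1}(r\partial_x)^3(Ur)-x-V.\tag{1.8}$$

Its linearization at $0$, computed in §6.1, is $V_s=-\mathcal LV$, where

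$$\mathcal LV=U^nV''''+4U^{n-1}U'V'''+6U^{n-1}U''V''+(n+3)xV'+V.$$

**Theorem 2 (spectral gap).** *The operator $-\mathcal L$ with domain $D$ is sectorial in $X$ and has compact resolvent. The numbers $1$ and $n+4$ are algebraically simple eigenvalues of $\mathcal L$, with eigenfunctions $1$ and $x$. The rest of the spectrum lies in $\{\operatorname{Re}\lambda\ge n+4+\frac19\}$.*

Theorem 1 is a local result. I do not claim convergence for large data, or uniqueness among all weak solutions.

### Method

The starting point is the idea of Gnann and Ibrahim [11]. In mass-Lagrangian coordinates, the Hessian of the energy has a coefficient, here $2U'^2-4UU''$, whose sign follows by differentiating it and using the profile equation. A related Hessian analysis for $n=1$ is due to Slepčev [18].

For $n\neq1$ we have

$$\mathcal L=A+(n-1)x\partial_x+1,$$

where $A$ is the symmetric operator of this Hessian. The drift $x\partial_x$ destroys the symmetry, and for $n>3/2$ it is as strong as $A$ at the contact points.

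The new ingredient is identity (3.3). It gives $\|xV'\|\le\frac12\|AV\|$ in a weighted $L^2$ norm. The drift therefore has relative bound at most $|n-1|/2$, which is less than $1$ for every $n\in(0,3)$. We then transfer the resolvent estimate to the supremum norm, where the nonlinearity is easy to handle.

## 2. The profile

Set

$$\omega=U^{2-n},\qquad \eta=d^3U^{-n},\qquad P=\tfrac12U'^2-UU''.$$

In the three cases of (1.3), $\eta$ is comparable to $d^{3-2n}$, $1/\log(e/d)$ and $1$. Hence

$$\eta\lesssim1,\qquad \eta(x)\lesssim\eta(\tilde x)\ \text{ if } d(x)\le d(\tilde x).\tag{2.1}$$

By (1.2), $|U'''|\le\eta Ud^{-3}$. Interpolating between $U$ and $U'''$ on $[x-d/2,x+d/2]$ gives

$$|U^{(k)}|\lesssim Ud^{-k}\qquad(k\le3).\tag{2.2}$$

On $(0,1)$ the function $U'$ is strictly convex, and it vanishes at both ends. Thus $xU'<0$ for $0<|x|<1$.

An even weight $w\asymp d^\beta\log(e/d)^\kappa$ satisfies

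$$\int_{|x|}^1w\asymp d\,w\ \ \text{if }\beta>-1,\qquad \int_0^{|x|}w\lesssim d\,w\ \ \text{if }\beta<-1.\tag{2.3}$$

Both $\omega$ and $U^{-n/4}$ are such weights with $\beta>-1$.

We have $P'=-UU'''=-x\omega$. Also $P\to0$ at $\pm1$, by (2.2) and $U/d\to0$. Therefore

$$P'=-x\omega,\qquad P(x)=\int_{|x|}^1y\,\omega(y)\,dy\asymp d\,\omega .\tag{2.4}$$

In §§2–5 functions are complex-valued. We write

$$\langle u,v\rangle=\int_I\omega u\bar v,\qquad \|u\|^2=\langle u,u\rangle,$$

and $|\cdot|_*$ stands for either $\|\cdot\|$ or $\|\cdot\|_\infty$.

If $u\in C^1(I)$ tends to $0$ at $\pm1$ and $j\in\{0,1\}$, then

$$\Big|\frac{u}{\omega d^{j+1}}\Big|_*\lesssim\Big|\frac{u'}{\omega d^{j}}\Big|_*.\tag{2.5}$$

For the supremum norm, integrate from the nearer endpoint and use (2.3). For $\|\cdot\|$ this is the weighted Hardy inequality [15] on each half of $I$. Its hypothesis is

$$\sup_{0<x<1}\int_0^x\omega^{-1}d^{-2j-2}\cdot\int_x^1\omega d^{2j}<\infty,$$

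which follows from (2.3).

The Banach space $D$ embeds compactly in $X$, because its norm controls the Lipschitz norm. It contains all smooth functions that are constant near $\pm1$. Its closure in $X$ is therefore $\overline D=C[-1,1]$.

## 3. The Hessian and the drift

Define

$$AV=U^nV''''+4U^{n-1}U'V'''+6U^{n-1}U''V''+4xV',\qquad L_\theta=A+\theta x\partial_x ,$$

where $\theta$ is always real with $|\theta|\le|n-1|<2$. By (2.2) these operators are bounded from $D$ to $X$, and $\mathcal L=L_{n-1}+1$.

For $V\in C^4(I)$ put

$$W=V',\qquad p=U^2W',\qquad q=4PW-p'.$$

Expanding and using (2.4) gives

$$\omega AV=(U^2V'')''-4(PV')'=-q'.\tag{3.1}$$

If $V\in D$, then $V$ and $W$ are bounded. Each of $|p|$, $|q|$, $P|W|^2$ and $U^2|W'|^2$ is then at most a multiple of $d\,\omega$, which tends to $0$ at $\pm1$. This removes the boundary terms in (3.2) and in Lemma 3.

Integrating by parts twice, we get for $V,\tilde V\in D$

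$$\langle AV,\tilde V\rangle=\int q\,\overline{\tilde V'}=\int \big(U^2V''\overline{\tilde V''}+4PV'\overline{\tilde V'}\big).\tag{3.2}$$

For $V\in D$ introduce the finite nonnegative quantities

$$K_1=\int U^2|W'|^2,\quad K_2=\int P|W|^2,\quad K_3=-\int xUU'|W'|^2,\quad K_4=\|xW\|^2 .$$

Thus $A$ is symmetric and $\langle AV,V\rangle=K_1+4K_2$.

**Lemma 3.** *For $V\in D$,*

$$\operatorname{Re}\langle AV,xV'\rangle=\tfrac32K_1+2K_2+K_3+2K_4.\tag{3.3}$$

*Consequently,*

$$\|xV'\|\le\tfrac12\|AV\|,\qquad \|V'\|\lesssim\|AV\|,\tag{3.4}$$

*and for $\operatorname{Re}\lambda\ge0$,*

$$|\lambda|\|V\|+\|AV\|\lesssim\|(\lambda+L_\theta)V\|.\tag{3.5}$$

*Proof.* By (3.1), $\langle AV,xW\rangle=\int q\bar W+\int xq\bar W'$. The first integral equals $K_1+4K_2$. Since $W'=U^{-2}p$, the real part of the second is

$$
\begin{aligned}
\int 2xP(|W|^2)'-\tfrac12\int xU^{-2}(|p|^2)'
&=-2\int(xP)'|W|^2+\tfrac12\int(xU^{-2})'|p|^2\\
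&=-2K_2+2K_4+\tfrac12K_1+K_3 .
\end{aligned}
$$

This proves (3.3).

It follows that $2K_2+2K_4\le\|AV\|K_4^{1/2}$. This gives (3.4), because $\omega\lesssim P+x^2\omega$.

For $\operatorname{Re}\lambda\ge0$, (3.2) yields $\|(\lambda+A)V\|^2\ge|\lambda|^2\|V\|^2+\|AV\|^2$. By (3.4) we then have

$$\|(\lambda+L_\theta)V\|\ge(1-|\theta|/2)\,\|(\lambda+A)V\|.$$

These two bounds give (3.5). ∎

**Lemma 4.** *If $V\in D$ and $\langle V,x\rangle=0$, then*

$$\operatorname{Re}\langle\mathcal LV,AV\rangle\ge\big(n+4+\tfrac19\big)\langle AV,V\rangle.$$

*Proof.* **Step 1: $K_2\le2K_1$.** On $(0,1)$ let $k=-UP/U'>0$. By (2.4) and $P+UU''=\frac12U'^2$,

$$k'+\frac{k^2}{U^2}=-\frac P2+\frac{xU\omega}{U'}\le-\frac P2 .$$

Let $w=W-W(0)$. Since $U''(0)=-P(0)/U(0)\ne0$, we have $k|w|^2\to0$ at $0$. For $0<\rho<1$, integration by parts gives

$$0\le\int_0^\rho\Big|Uw'-\frac kUw\Big|^2\le\int_0^\rho\Big(U^2|w'|^2-\frac P2|w|^2\Big)-k(\rho)|w(\rho)|^2 .$$

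Drop the last term, let $\rho\to1$, and argue in the same way on $(-1,0)$. We obtain $\int P|W-W(0)|^2\le2K_1$. By (2.4), $\int PW=\langle V,x\rangle=0$, so the left side is at least $K_2$.

**Step 2.** Put $G=AV-4xV'$. By (3.3),

$$\|AV\|^2=\|G\|^2+12K_1+16K_2+8K_3 .$$

Since $\mathcal L-n-4=(A-4)+(n-1)(x\partial_x-1)$, we find

$$S:=\operatorname{Re}\langle(\mathcal L-n-4)V,AV\rangle=\|G\|^2+8K_1+8K_3+(n-1)T,$$

where $T=\frac12K_1-2K_2+K_3+2K_4$.

If $1\le n<3$, Step 1 gives $T\ge-\frac72K_1$. Hence $S\ge K_1$.

If $0<n<1$, we use (3.3) in the form

$$2K_4=\tfrac32K_1+2K_2+K_3-\operatorname{Re}\langle G,xV'\rangle\le\tfrac32K_1+2K_2+K_3+\tfrac12\|G\|^2+\tfrac12K_4 .$$

Together with Step 1, this gives

$$T\le\tfrac52K_1+\tfrac23K_2+\tfrac73K_3+\tfrac23\|G\|^2\le4K_1+3K_3+\|G\|^2 .$$

Hence $S\ge4K_1$.

In both cases $S\ge K_1\ge\frac19(K_1+4K_2)$. ∎

## 4. Elliptic estimates

**Lemma 5.** *For $V\in D$,*

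$$\|\Lambda V\|\lesssim\|AV\|,\qquad \|\Lambda V\|_\infty\lesssim\|L_\theta V\|_\infty .\tag{4.1}$$

*Moreover, $A:D\to X$ is Fredholm of index zero.*

*Proof.* We first prove two bounds for any $V\in C^4(I)$ such that $p,q\to0$ at $\pm1$. The first is

$$|\Lambda V|_*\lesssim|AV|_*+|W|_* .\tag{4.2}$$

By (2.5) and (3.1), $|q/(\omega d)|_*\lesssim|AV|_*$. Since $p'=4PW-q$, the right side of (4.2) controls $|p'/(\omega d)|_*$. By (2.5) it also controls $|p/(\omega d^2)|_*$. Now

$$\frac p{\omega d^2}=U^nd^{-2}V'',\qquad \frac{p'}{\omega d}=U^nd^{-1}V'''+2\,\frac{d\,U'}U\,U^nd^{-2}V''.$$

These formulas and (2.2) bound the terms of $\Lambda V$ with $k=2,3$. The definition of $A$ then bounds $U^nV''''$.

The second bound is a maximum principle:

$$4\|W\|_\infty\le\|q/P\|_\infty .\tag{4.3}$$

By considering $\operatorname{Re}(e^{i\varphi}W)$ for real $\varphi$, it suffices to bound a real $W$ from above. Let $4M=\|q/P\|_\infty$, and suppose that $(a,b)$ is a component of $\{W>M\}$. On it, $p'=4PW-q>0$. At each of its endpoints, either $W=M$, or the endpoint is $\pm1$ and $p=0$. Thus $p(a)\ge0\ge p(b)$, a contradiction.

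The first estimate in (4.1) follows from (4.2) and (3.4). For the second, integrate $-q'=\omega L_\theta V-\theta x\omega W$ from the nearer endpoint. By (2.3) and (2.4),

$$|q|\le\big(C\|L_\theta V\|_\infty+2\|W\|_\infty\big)P.$$

Then (4.3) gives $\|W\|_\infty\lesssim\|L_\theta V\|_\infty$, and (4.2) completes the estimate.

By (3.2), the kernel of $A$ consists of the constants, and its range lies in $\{g\in X:\int\omega g=0\}$. It remains to show that every such $g$ is attained.

Put $q=\int_x^1\omega g$, so that $|q|\lesssim\|g\|_\infty P$. Apply the Lax–Milgram theorem in the Hilbert space

$$\Big\{W\in H^1_{\rm loc}(I):\int (U^2|W'|^2+P|W|^2)<\infty\Big\}.$$

It gives $W$ with $\int (U^2W'\bar\phi'+4PW\bar\phi)=\int q\bar\phi$ for all $\phi$ in this space. Then $W\in C^3(I)$ and $(U^2W')'=4PW-q\in L^1(I)$. Testing with $\phi\in C^1[-1,1]$ shows that $U^2W'\to0$ at $\pm1$. So $V=\int_0^xW$ solves $AV=g$, and $V\in D$ by (4.3) and (4.2). ∎

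## 5. The resolvent in the supremum norm

We localize (3.5) at the natural length scale of the resolvent. The approach follows Stewart [19], with exponential weights in the manner of Davies [7].

**Proposition 6.** *There is $\mu_0\geq 1$ such that, if $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\mu_0$, then*

$$|\lambda|\|V\|_\infty+\|V\|_D\lesssim\|(\lambda+L_\theta)V\|_\infty\qquad(V\in D).$$

*Proof.* Let $\mu=|\lambda|$ and $g=(\lambda+L_\theta)V$. Normalize so that $\|V\|_\infty=|V(x_0)|=1$ for some $x_0\in[-1,1]$. By (4.1) it suffices to show $\|g\|_\infty\gtrsim\mu$. We may therefore assume $\|g\|_\infty\le\mu$. Then

$$\|L_\theta V\|_\infty\le2\mu,\qquad\|\Lambda V\|_\infty\lesssim\mu.\tag{5.1}$$

All constants below are independent of $\mu$.

**Step 1: a change of variable.** Put

$$\ell=(U^n/\mu)^{1/4},\qquad\sigma(x)=\int_0^x\ell^{-1},\qquad\zeta=\sigma(1)-|\sigma|.$$

By (2.3), $\zeta\asymp d/\ell$. Choose $\mu_0$ so that $\sigma(1)\ge3$.

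Let $\Omega=\{\zeta\ge1\}$. Its complement has the form $\{d<\delta\}$ and consists of two intervals, which we call caps. At $x_\delta=1-\delta$ we have $\ell\asymp\delta$, that is,

$$\mu\,\eta(x_\delta)\asymp1/\delta .\tag{5.2}$$

By (2.1) and (2.2), the coefficient of $\partial_x^k$ in $\mu^{-1}L_\theta$ is $O(\ell^4d^{k-4})$. Also $|\partial_x^j\ell^{-1}|\lesssim\ell^{-1}d^{-j}$ for $j\le3$. Substituting $\partial_x=\ell^{-1}\partial_\sigma$ gives

$$\mu^{-1}L_\theta=\partial_\sigma^4+\sum_{k=1}^3b_k\partial_\sigma^k,\qquad|b_k|\lesssim\zeta^{k-4}.\tag{5.3}$$

These coefficients are bounded on $\Omega$. On any $\sigma$-interval $J\subset\Omega$ of length one, interpolation of the intermediate derivatives therefore gives

$$\sum_{k\le4}\|\partial_\sigma^ku\|_{L^\nu(J)}\lesssim\|u\|_{L^\nu(J)}+\mu^{-1}\|L_\theta u\|_{L^\nu(J)},\qquad \nu\in\{2,\infty\}.\tag{5.4}$$

Next, $\omega\,dx=m\,d\sigma$ with $m=\omega\ell$. The function $m$ is even and satisfies $|\partial_\sigma\log m|\lesssim\ell/d\asymp1/\zeta$. Integrating this bound gives

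$$m(\sigma)\le(1+|\sigma-\tilde\sigma|)^C\,m(\tilde\sigma)\qquad(\sigma,\tilde\sigma\in\Omega).\tag{5.5}$$

By (2.3), each cap has $\omega$-measure comparable to $\delta\,\omega(x_\delta)$, and hence to the value of $m$ on $\partial\Omega$.

**Step 2: a lower bound.** Let $\sigma_1$ be the point of $\Omega$ nearest to $\sigma(x_0)$, and let $m_1=m(\sigma_1)$. We claim that

$$\int_{|\sigma-\sigma_1|\le1}|V|^2\omega\,dx\gtrsim m_1.\tag{5.6}$$

By (5.1) and (5.4), $|\partial_\sigma V|\lesssim1$ on $\Omega$. Together with (5.5), this proves the claim if $x_0\in\Omega$.

Suppose instead that $x_0$ lies in a cap. There, (5.1), (2.1) and (5.2) give

$$|V''|\lesssim\mu\eta/d\lesssim1/(\delta d).$$

In the variable $z=d/\delta\in(0,1)$ we thus have $|V|\le1$ and $|V_{zz}|\lesssim1/z$. Hence $|V_z|\lesssim\log(e/z)$, which gives a uniform modulus of continuity in $z$.

So for some $c>0$ depending only on $n$, we have $|V|\ge\frac12$ on a $z$-interval of length $c$ inside $[c,1]$. This interval has $\omega$-measure $\gtrsim\delta\,\omega(x_\delta)\asymp m_1$, which proves (5.6).

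**Step 3: localization.** Choose a smooth function $\phi$ that is constant on each cap and satisfies

$$\big|\phi-|\sigma-\sigma_1|\big|\le3,\qquad |\partial_\sigma^k\phi|\lesssim1\quad(1\le k\le4).$$

To construct it, extend $|\sigma-\sigma_1|$ by constants outside $\{\zeta\ge2\}$ and mollify.

For $0<\kappa\le1$ let $\chi=e^{-\kappa\phi}$ and $u=\chi V\in D$. Then

$$(\lambda+L_\theta)u=\chi g+E,\qquad E=L_\theta u-\chi L_\theta(\chi^{-1}u).$$

The error $E$ vanishes on the caps. On $\Omega$, (5.3) gives $|E|\lesssim\kappa\mu\sum_{k\le3}|\partial_\sigma^ku|$.

Cover $\Omega$ by unit intervals with bounded overlap. By (5.5), $m$ varies by a bounded factor on each. Summing (5.4) with $\nu=2$ and $\theta=0$ yields

$$\|E\|\lesssim\kappa\,(\mu\|u\|+\|Au\|).$$

Fix $\kappa$ so small that this term is absorbed in (3.5). Then

$$\mu\|\chi V\|\lesssim\|\chi g\|\le\|g\|_\infty\|\chi\|.$$

By (5.6), $\|\chi V\|^2\gtrsim m_1$. By (5.5) and the bound on the measure of the caps, $\|\chi\|^2\lesssim m_1$. Hence $\mu\lesssim\|g\|_\infty$. ∎

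**Proof of Theorem 2.** Let $\lambda$ be as in Proposition 6. The operator $\lambda+A:D\to X$ is injective. It has index zero by Lemma 5 and the compactness of $D\subset X$, so it is invertible.

Proposition 6 is uniform in $\theta$. The method of continuity therefore shows that $\lambda+L_{n-1}$ is invertible, with

$$\|(\lambda+L_{n-1})^{-1}\|_{X\to X}\lesssim1/|\lambda|.$$

Such a bound on a half-plane implies sectoriality [13, Proposition 2.1.11]. The resolvent is compact, so the spectrum consists of eigenvalues of finite algebraic multiplicity.

Let $\mathcal E=\operatorname{span}\{1,x\}$. We have $\mathcal L1=1$, $\mathcal Lx=(n+4)x$ and $A\mathcal E\subset\mathcal E$.

Suppose that $V\in D\setminus\mathcal E$ and $(\mathcal L-\lambda)V\in\mathcal E$ for some $\lambda\in\mathbb C$. After subtracting an element of $\mathcal E$, we may assume $V\perp\mathcal E$. By symmetry $AV\perp\mathcal E$, so

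$$\langle\mathcal LV,AV\rangle=\lambda\langle V,AV\rangle,\qquad\langle V,AV\rangle>0.$$

Lemma 4 gives $\operatorname{Re}\lambda\ge n+4+\frac19$. By induction along Jordan chains, every generalized eigenfunction for an eigenvalue with smaller real part lies in $\mathcal E$. ∎

## 6. Proof of Theorem 1

### 6.1 The nonlinearity

Direct differentiation gives

$$
\begin{aligned}
(r\partial_x)(Ur)&=U'r^2+Urr',\\
(r\partial_x)^2(Ur)&=U''r^3+3U'r^2r'+U(rr'^2+r^2r''),\\
(r\partial_x)^3(Ur)&=U'''r^4+6U''r^3r'+U'(7r^2r'^2+4r^3r'')+U(rr'^3+4r^2r'r''+r^3r''').
\end{aligned}\tag{6.1}
$$

Put $\xi_1=V'$ and $\xi_k=U^nd^{k-4}V^{(k)}$ for $k=2,3,4$. Then $V^{(k)}=\eta d^{1-k}\xi_k$ for $k\ge2$.

By (6.1), $F(V)+x+V$ is the sum of $x(1+\xi_1)^{-n-3}$ and finitely many constant multiples of

$$U^{n-1}U^{(j)}(1+V')^{-\alpha}\prod_{i=1}^lV^{(k_i)}=\Big[U^{n-1}U^{(j)}d^{j-3}\eta^l\Big](1+\xi_1)^{-\alpha}\prod_{i=1}^l\xi_{k_i}.$$

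Here $l\ge1$, $k_i\ge2$ and $j+\sum(k_i-1)=3$. By (2.2) and (2.1), the bracket is $O(\eta^{l-1})=O(1)$.

Reading off the linear terms from (6.1), we obtain

$$F(V)=-\mathcal LV+N(V),\qquad N(V)(x)=\mathcal N(x,\xi(x)).$$

The function $\mathcal N$ is continuous in $x$, is analytic near $\xi=0$ with bounds uniform in $x$, and vanishes to second order at $\xi=0$.

Thus $N:D\to X$ is analytic near $0$, with $N(0)=0$ and $N'(0)=0$. It is unchanged when a constant is added to $V$. For small $V,\hat V\in D$ it satisfies the pointwise bound

$$|N(V)-N(\hat V)|\lesssim(\|V\|_D+\|\hat V\|_D)\,\Lambda(V-\hat V).\tag{6.2}$$

### 6.2 The initial datum

Let $V_0=Y_0-x$. We show that, for small $\varepsilon$,

$$\|V_0\|_D\lesssim\varepsilon,\qquad F(V_0)\in\overline D.\tag{6.3}$$

The relation $h_0(Y_0)Y_0'=U$ gives $Y_0\in C^4(I)$. The second claim holds because $F(V_0)=v_0\circ Y_0-Y_0\in C[-1,1]$.

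Here $r=1/Y_0'=1+O(\varepsilon)$. So $h_0\circ Y_0\asymp U$ and $|h_0'''|\circ Y_0\lesssim U^{1-n}$. As in (2.2), interpolation gives $|h_0^{(k)}|\circ Y_0\lesssim Ud^{-k}$ for $k\le3$. The first line of (6.1) then gives $|r'|\lesssim1/d$.

Consequently the functions

$$Q=(\tfrac12h_0'^2-h_0h_0'')\circ Y_0,\qquad \tilde p=U^2r^{1/2}r'$$

both tend to zero at $\pm1$. Moreover,

$$Q'=-\omega r^{1-n}\,v_0\circ Y_0=P'+O(\varepsilon\omega),$$

and therefore $Q-P=O(\varepsilon\omega d)$.

By (6.1), $Q=Pr^4-r^{5/2}\tilde p'$. Equivalently,

$$\tilde p'=r^{-5/2}\big(P(r^4-1)-(Q-P)\big).\tag{6.4}$$

Hence $\tilde p'=O(\varepsilon\omega d)$, then $\tilde p=O(\varepsilon\omega d^2)$, and so $r'=O(\varepsilon\eta/d)$. Differentiating (6.4) now gives $\tilde p''=O(\varepsilon\omega)$.

Since $(r^{3/2})'=\frac32U^{-2}\tilde p$, these bounds and (2.2) give

$$|\partial_x^k(r^{3/2})|\lesssim\varepsilon\eta d^{-k}\qquad(k=1,2,3).$$

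By the chain rule and $\eta\lesssim1$, the same bounds hold for $\partial_x^k(1/r)=V_0^{(k+1)}$. This proves (6.3).

### 6.3 Global existence and asymptotics

Let $\mathcal X$ be a Banach space and $\hat s=\min(s,1)$. Let $\mathcal C_\gamma(\mathcal X)$ be the space of continuous $u:[0,\infty)\to\mathcal X$ with finite norm

$$\sup_{s>0}e^{\gamma s}\Big(\|u(s)\|_{\mathcal X}+\sup_{0<\tau\le\hat s}(\hat s/\tau)^{1/2}\|u(s+\tau)-u(s)\|_{\mathcal X}\Big).$$

We use the standard theorem on maximal regularity in weighted Hölder spaces [13, §§4.3–4.4].

> **(MR)** Let $-B$ be sectorial in $\mathcal X$, with a domain $\mathcal D$ that need not be dense and carries the graph norm. Assume $\inf\operatorname{Re}\operatorname{spec}B>\gamma$. Let $u_0\in\mathcal D$ and $g\in\mathcal C_\gamma(\mathcal X)$ satisfy $g(0)-Bu_0\in\overline{\mathcal D}$. Then $u_s+Bu=g$, $u(0)=u_0$ has a unique solution in $C([0,\infty);\mathcal D)\cap C^1([0,\infty);\mathcal X)$, and
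> $$\|u\|_{\mathcal C_\gamma(\mathcal D)}\le C\big(\|u_0\|_{\mathcal D}+\|g\|_{\mathcal C_\gamma(\mathcal X)}\big).$$

By (4.1), the graph norm of $\mathcal L$ is equivalent to $\|\cdot\|_D$. Let $\Pi_0$ and $\Pi_1$ be the spectral projections of $\mathcal L$ for the eigenvalues $1$ and $n+4$. They preserve real functions. Put

$$\tilde\Pi=1-\Pi_0,\qquad\Pi_2=1-\Pi_0-\Pi_1,\qquad\beta=n+3,\qquad\gamma=n+4+\tfrac1{10}.$$

Note that $\gamma<2\beta$.

Since $N$ ignores constants, $u=\tilde\Pi V$ must solve the closed equation

$$u_s+\mathcal Lu=\tilde\Pi N(u),\qquad u(0)=\tilde\Pi V_0.\tag{6.5}$$

The derivative $N'$ is Lipschitz near $0$ and vanishes there. Hence, for small $u,\hat u\in\mathcal C_\beta(D)$,

$$\|N(u)-N(\hat u)\|_{\mathcal C_{2\beta}(X)}\lesssim\big(\|u\|_{\mathcal C_\beta(D)}+\|\hat u\|_{\mathcal C_\beta(D)}\big)\|u-\hat u\|_{\mathcal C_\beta(D)}.\tag{6.6}$$

By Theorem 2, (MR) applies in $\tilde\Pi X$ with rate $\beta$. The compatibility condition for (6.5) reads $\tilde\Pi F(V_0)\in\overline{\tilde\Pi D}$, and it holds by (6.3).

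Consider the set of real $u\in\mathcal C_\beta(\tilde\Pi D)$ with $u(0)=\tilde\Pi V_0$ and norm at most $C_1\varepsilon$. Map $u$ to the solution of the linear problem with source $\tilde\Pi N(u)$ and the same initial value. For $C_1$ large and $\varepsilon_0$ small, (MR) and (6.6) show that this map is a contraction of the set into itself. Its fixed point solves (6.5), and

$$\|N(u)\|_{\mathcal C_{2\beta}(X)}\lesssim\varepsilon^2.$$

Define the scalar function $a_0$ by $a_0'+a_0=\Pi_0N(u)$ and $a_0(0)=\Pi_0V_0$. Then $V=a_0+u$ is a global solution of (1.8).

Write $\Pi_1V=a_1(s)x$. Both $a_0'+a_0$ and $a_1'+(n+4)a_1$ are $O(\varepsilon^2e^{-2\beta s})$. Integrating, we find numbers $y_\infty,t_\infty=O(\varepsilon)$ with

$$a_0=y_\infty e^{-s}+O(\varepsilon^2e^{-2\beta s}),\qquad a_1=t_\infty e^{-(n+4)s}+O(\varepsilon^2e^{-2\beta s}).$$

By Theorem 2, (MR) also applies in $\Pi_2X$ with rate $\gamma$. It gives $\|\Pi_2V(s)\|_D\lesssim\varepsilon e^{-\gamma s}$.

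Since $e^s=R$, we conclude that, in $D$,

$$Y=R(x+V)=y_\infty+(R+t_\infty R^{-n-3})x+O(\varepsilon R^{1-\gamma}).$$

Finally, $R(t+t_\infty)=R+t_\infty R^{-n-3}+O(\varepsilon^2R^{-2n-7})$. This proves (1.6).

### 6.4 Uniqueness

Let $\hat V$ come from another regular solution, and suppose that $\hat V=V$ up to some time $s_0\ge0$. By continuity, both are $O(\varepsilon_0)$ in $D$ for a short time after $s_0$.

Put $w=V-\hat V$. By the symmetry of $A$, the function $\langle Aw,w\rangle$ is differentiable, with derivative $2\langle w_s,Aw\rangle$. Using (3.4), (6.2) and the first estimate in (4.1), we get

$$\frac12\frac{d}{ds}\langle Aw,w\rangle\le-\Big(1-\frac{|n-1|}2-C\varepsilon_0\Big)\|Aw\|^2\le0$$

for small $\varepsilon_0$. Hence $w$ is independent of $x$ on this time interval. Then $w_s=-w$, so $w=0$. Thus the two solutions never separate.

### 6.5 Return to the film height

For a regular solution, (6.1) shows that $|h_y|\circ Y$ is bounded by a multiple of $U/d$. This tends to zero at $\pm1$, so the contact angle is zero.

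The map $Y$ is $C^1$ in time with values in the closed subspace $C[-1,1]$ of $X$. Hence (1.5) extends to $x=\pm1$, which is the law of motion in (1.1).

By (1.4) and (1.5), the function $M=\int_{-\infty}^yh$ satisfies $M_t+h^nM_{yyyy}=0$ in $\{h>0\}$. The coefficient $h^n$ is locally Hölder continuous there. Interior Schauder theory makes $h$ smooth for $t>0$, and differentiating in $y$ gives the equation in (1.1).

To prove (1.7), suppose that $Y=y_1+R_1(x+Z)$ with $\|Z\|_{W^{1,\infty}}\le\frac12$. Then

$$R_1h\big(t,y_1+R_1(x+Z)\big)=U/(1+Z').$$

Since $U$ is Lipschitz on $\mathbb R$, it follows that

$$\|R_1h(t,y_1+R_1\,\cdot)-U\|_{L^\infty(\mathbb R)}\lesssim\|Z\|_{W^{1,\infty}}.$$

Take $(y_1,R_1)$ equal to $(0,R(t))$, $(y_\infty,R(t))$ and $(y_\infty,R(t+t_\infty))$ in turn. By (1.6), the norm of $Z$ is $O(\varepsilon R^{-1})$, $O(\varepsilon R^{-n-4})$ and $O(\varepsilon R^{-n-4-1/10})$, respectively. These are the three bounds in (1.7). ∎
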